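\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}

\title{The Asymptotic Chromatic Number of Grassmann Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'haeseleer and Taranchuk proved that $\binom{n-m+1}{1}_q\le\chi(J_q(n,m))\le\binom n1_q$ for the Grassmann graph $J_q(n,m)$. We show that their lower bound is asymptotically exact throughout the range $n\ge 6m$. That is, $\chi(J_q(n,m))=(1+o(1))\binom{n-m+1}{1}_q$ as the number of vertices grows, with no further condition on $q$, $n$ or $m$. In particular, $q$ may be fixed while $m$ grows linearly with $n$. We also show that the lower bound is correct up to a factor $1+O(1/q)$, with an absolute implied constant, as soon as $n\ge 3m+\log_q m$.
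\end{abstract}

\section{Introduction}

For a graph $G$, we write $\chi(G)$ for its chromatic number and $\alpha(G)$ for the size of its largest independent set. The letter $q$ stands for a prime power, and $\binom nm_q$ for the number of $m$-dimensional subspaces, or $m$-spaces, of $\F_q^n$. All dimensions are vector space dimensions, and all constants implied by $O(\cdot)$ are absolute.

The Johnson graph $J(n,m)$ joins two $m$-subsets of an $n$-set when they share $m-1$ elements. A coloring of Graham and Sloane \cite{GS} shows that $n-m+1\le\chi(J(n,m))\le n$, which determines this chromatic number asymptotically when $m=o(n)$.

The $q$-analogue of $J(n,m)$ is the Grassmann graph $J_q(n,m)$, which joins two $m$-spaces of $\F_q^n$ when they share an $(m-1)$-space. Since $J_q(n,1)$ is complete and $J_q(n,m)\cong J_q(n,n-m)$, we assume throughout that $m\ge2$ and $n\ge 2m$. D'haeseleer and Taranchuk \cite{DT} proved that
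\begin{equation}\label{eq:DT}
\binom{n-m+1}{1}_q\le\chi(J_q(n,m))\le\binom n1_q .
\end{equation}
The left side is the size of the clique of all $m$-spaces through an $(m-1)$-space, and the right side is larger by a factor of about $q^{m-1}$. This gap has been narrowed in the following cases.

\begin{enumerate}
\item For $m=2$ and $n$ even, the lower bound is attained when $q=2$ \cite{Baker}, when $q\in\{3,4,8,16\}$ \cite{XF}, and when $n$ is a power of two \cite{Beu}. It is attained within a factor $2$ whenever $q$ is even \cite{DT}. For odd $n\ge5$, Meszka \cite{Meszka} showed that $\chi(J_2(n,2))=\binom{n-1}{1}_2+3$.
\item For fixed $q$ and fixed $m$, the lower bound is asymptotically exact as $n\to\infty$. This follows from the theorem of Pippenger and Spencer \cite{PS} on the chromatic index of hypergraphs with bounded edge size; see Blackburn and Etzion \cite{BE} for the corresponding statement about independent sets. The relevant edges have size $\binom m1_q$, so this method does not reach $m$ proportional to $n$.
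\item D'haeseleer, Pavese, Santonastaso and Taranchuk \cite{DPST} used maximum rank distance (MRD) codes to prove that $\chi(J_q(n,m))\le nq^{n-m}$. They asked whether the factor $n$ can be reduced or removed in some range of the parameters.
\item Heering, Kaspers and Taranchuk \cite{HKT} related colorings of $J_2(n,m)$ to sum-free functions, and improved the upper bound for $J_2(6,3)$.
\end{enumerate}

We prove two upper bounds, both uniform in all three parameters. The first removes the factor $n$ when $n\ge 3m+\log_qm$. It is proved in Section \ref{sec:three}.

\begin{thm}\label{thm:three}
Let $q$ be a prime power, $m\ge2$ and $n\ge\max\{3m,7\}$. Then
$$
\chi(J_q(n,m))\le\Big(1+O\big(q^{-\lfloor n/(3m)\rfloor}+mq^{3m-1-n}\big)\Big)\binom{n-m+1}{1}_q .
$$
\end{thm}

This still loses a constant factor when $q$ and $n/m$ are both bounded. Our main result, proved in Section \ref{sec:five}, eliminates that loss.

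\begin{thm}\label{thm:five}
Let $q$ be a prime power, $m\ge2$ and $n>5m$. Then
$$
\chi(J_q(n,m))\le\Big(1+O\big(q^{-\lfloor\frac17\log_2(n-5m)\rfloor}\big)\Big)\binom{n-m+1}{1}_q .
$$
\end{thm}

When $n\ge6m$, the error term in Theorem \ref{thm:three} is $O(1/q)$, while the one in Theorem \ref{thm:five} tends to zero with growing $n$, uniformly in $q$ and $m$. Together they give the following.

\begin{cor}\label{cor}
For every $\varepsilon>0$, all but finitely many triples $(q,n,m)$ with $n\ge6m$ satisfy
$$
\binom{n-m+1}{1}_q\le\chi(J_q(n,m))\le(1+\varepsilon)\binom{n-m+1}{1}_q .
$$
\end{cor}

\section{A general bound for $\chi(J_q(n,m))$}\label{sec:general}

Here we show that one large independent set in a smaller Grassmann graph is enough to color all of $J_q(n,m)$ efficiently. Put
$$
\gamma_q(n,m)=\alpha(J_q(n,m))\frac{\binom m1_q}{\binom n{m-1}_q}=\alpha(J_q(n,m))\frac{\binom{n-m+1}1_q}{\binom nm_q}.
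$$
This is the largest proportion of the $(m-1)$-spaces that the members of an independent set can cover, so $\gamma_q(n,m)\le1$.

We use two standard facts. The first is Moore's criterion: elements $a_1,\dots,a_k$ of an extension field of $\F_q$ are linearly independent over $\F_q$ exactly when the $k\times k$ \emph{Moore matrix} $(a_j^{q^{i-1}})$ is invertible; see \cite[Proposition 2.1]{DT}. The second follows from a union bound over $1$-spaces: a uniformly random $a$-space meets a fixed subspace of codimension $b$ non-trivially with probability at most
\begin{equation}\label{eq:meet}
\binom a1_q q^{-b}\le 2q^{a-b-1}\le q^{a-b}.
\end{equation}

The next lemma is the known coloring by cosets of a lifted MRD code \cite{SKK,DPST}.

\begin{lem}\label{lem:mrd}
Let $W$ be a $w$-space in an $(m+w)$-space $Y$, where $w\ge m$. The complements of $W$ in $Y$ can be properly colored with $q^w$ colors.
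\end{lem}

\begin{proof}
Identify $W$ with $\F_{q^w}$ and take linearly independent $a_1,\dots,a_m\in W$. Fix a basis $u_1,\dots,u_m$ of one complement. Every complement has a unique basis of the form $u_i+y_i$ with $y_i\in W$, and we give it the color $\sum a_iy_i$. For adjacent complements we have $y_i-y_i'=c_iy$, with $y\ne0$ and with $c_i\in\F_q$ not all zero. Their colors differ by $y\sum c_ia_i\neq0$.
\end{proof}

As in \cite{ES,DPST}, we now sort subspaces according to their echelon form. Random sampling will let the different forms share one set of colors.

\begin{prop}\label{prop:round}
If $w\ge m$ and $n-w>m$, then
$$
\frac{\chi(J_q(n,m))}{\binom{n-m+1}1_q}\le\left(1+\sqrt{\frac{2mn\ln q}{q^w}}\right)^2\left(\frac1{\gamma_q(n-w,m)}+4wq^{2m+w-n-1}\right).
$$
\end{prop}

\begin{proof}
Fix a basis $v_1,\dots,v_n$ of $V=\F_q^n$. Write $V_i=\langle v_1,\dots,v_i\rangle$ and $W_J=\langle v_j:j\in J\rangle$. Call $i$ a \emph{gap} of a subspace $S$ if $v_i\notin S+V_{i-1}$. Then $S$ has $n-\dim S$ gaps, and
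\begin{equation}\label{eq:gaps}
S+V_i=S\oplus W_J,\quad\text{where $J$ is the set of gaps of $S$ that are at most $i$.}
\end{equation}
A hyperplane of $S$ has all the gaps of $S$ and exactly one more.

The \emph{type} of an $m$-space $S$ is the set $J$ of its $w$ smallest gaps. A \emph{block} is a non-empty set consisting of all $m$-spaces $S$ with a given type $J$ and a given sum $Y=S\oplus W_J$. By Lemma \ref{lem:mrd}, it suffices to give $q^w$ colors to each block so that two blocks joined by an edge share no color.

Identify the block $(J,Y)$ with the $m$-space $Y/W_J$ of $V/W_J$. If two distinct blocks of type $J$ are joined by an edge, then they are adjacent in this copy of $J_q(n-w,m)$.

Next, let $S$ and $S'$ meet in an $(m-1)$-space $T$, and suppose that their blocks $(J,Y)$ and $(J',Y')$ have different types. Let $J^+$ be the set of the $w+1$ smallest gaps of $T$. Then $J=J^+\setminus\{j\}$ and $J'=J^+\setminus\{j'\}$ with $j\ne j'$. Choose the notation so that $j'<j$, and draw an arc from $(J,Y)$ to $(J',Y')$.

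\noindent\textbf{Claim}: Each block has at most $D=w\binom m1_q$ out-neighbors.

The space $Z=T\oplus W_J$ is one of the $\binom m1_q$ hyperplanes of $Y$ through $W_J$, and $j'$ is one of the $w$ elements of $J$. We show that $J$, $Z$ and $j'$ determine $(J',Y')$. By \eqref{eq:gaps} applied to $T$, the index $j$ is the least one with $v_j\notin Z$, and this determines $J'$. Since $j'<j$, the number $i=\max J^+$ is also the maximum of $J'$. Hence $Y'=S'+V_i$ contains $T+V_i=Z\oplus\langle v_j\rangle$, and the two are equal by dimension. This proves the claim.

Let $f=\binom{n-w-m+1}1_q/\gamma_q(n-w,m)$. The image of a largest independent set of $J_q(n-w,m)$ under a random invertible linear map contains each vertex with probability $1/f$. By discarding this set with a suitable probability, we obtain a random independent set that contains each vertex with probability $p=1/(f+2D)$.

Put $\mu=(q^{w/2}+\sqrt{2mn\ln q})^2$ and take $\lceil\mu(f+4D)\rceil$ colors. Independently for each color and each type, sample such an independent set, and say that the blocks in it are \emph{selected} for that color. A block receives a color if it is selected for that color and none of its out-neighbors is. Two blocks joined by an edge then never receive the same color.

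The out-neighbors of a block have other types than the block itself. So a block receives each color with probability at least $p(1-Dp)\ge1/(f+4D)$, independently over the colors. The number of colors it receives is therefore binomial with mean at least $\mu$. By Chernoff's inequality, this number is below $q^w$ with probability at most
$$
\exp\left(-\frac{(\mu-q^w)^2}{2\mu}\right)\le\exp\left(-\frac{(\sqrt\mu-q^{w/2})^2}2\right)=q^{-mn}.
$$
There are fewer than $q^{mn}$ blocks, so $\chi(J_q(n,m))\le\lceil\mu(f+4D)\rceil$. The stated bound follows from $q^w\binom{n-w-m+1}1_q+1\le\binom{n-m+1}1_q$ and $\binom m1_q\le q^{2m-n-1}\binom{n-m+1}1_q$.
\end{proof}

\section{Coloring $J_q(n,m)$ when $n\ge3m$}\label{sec:three}

To apply Proposition \ref{prop:round} we need large independent sets. We start from a variant of the linearized polynomial codes of K\"otter and Kschischang \cite{KK}. Its advantage is that the uncovered part breaks up into pieces on which the construction can be repeated.

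\begin{lem}\label{lem:step}
Let $\dim U=u\ge m$ and $\dim W=m$. There is a family $\mathcal R$ of subspaces of $U\oplus W$, each of dimension at least $m$ and meeting $W$ trivially, with the following properties.
\begin{enumerate}
\item Every $(m-1)$-space that meets $W$ trivially lies in exactly one member of $\mathcal R$.
\item The members of dimension $m$ cover a proportion at least $1-1/q$ of all $(m-1)$-spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $U$ with $K=\F_{q^u}$, and $W$ with a subspace of a second copy of $K$. For each of the $q^{u(m-1)}$ polynomials $f(x)=\sum_{i=0}^{m-2}a_ix^{q^i}$ over $K$, let
$$
R_f=\{(x,f(x)):x\in K,\ f(x)\in W\}.
$$
An $(m-1)$-space that meets $W$ trivially is the graph of a linear map from an $(m-1)$-space of $K$ to $W$. By Moore's criterion, this map is the restriction of exactly one $f$. This gives (1).

We have $\dim R_f\ge m$, with equality unless $\lambda\circ f=0$ for some non-zero functional $\lambda:K\to\F_q$ vanishing on $W$. For fixed $\lambda$ and random $f$, the functional $\lambda\circ f$ is uniformly distributed, as one sees by varying $a_0$ alone. So the proportion of $f$ with $\dim R_f>m$ is at most $\binom{u-m}1_qq^{-u}\le q^{-m}/(q-1)$. The proportion in (2) is therefore at least
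$$
\Big(1-\frac{q^{-m}}{q-1}\Big)\frac{q^{u(m-1)}\binom m1_q}{\binom{u+m}{m-1}_q}
\ge\Big(1-\frac{q^{-m}}{q-1}\Big)\prod_{i=2}^m(1-q^{-i})\ge1-\sum_{i\ge2}q^{-i}\ge1-\frac1q.\qedhere
$$
\end{proof}

In particular $\gamma_q(n,m)\ge1/2$ whenever $n\ge2m$, and so
\begin{equation}\label{eq:half}
1/\gamma_q(n,m)\le1+2\big(1-\gamma_q(n,m)\big).
\end{equation}

\begin{lem}\label{lem:iterate}
If $u\ge m$ and $r\ge1$, then $\gamma_q(u+rm,m)\ge1-q^{-r}-2q^{m-2-u}$.
\end{lem}

\begin{proof}
Let $U_i=U\oplus W_1\oplus\dots\oplus W_i$, where $\dim U=u$ and $\dim W_j=m$. Call a subspace of $U_i$ \emph{regular} if it projects injectively to $U$. Start with $\mathcal R_0=\{U\}$, and form $\mathcal R_{i+1}$ by replacing each $R\in\mathcal R_i$ with the family that Lemma \ref{lem:step} gives in $R\oplus W_{i+1}$. By induction, the members of $\mathcal R_i$ are regular, and each regular $(m-1)$-space of $U_i$ lies in exactly one of them.

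Let $\beta_i$ be the proportion of the regular $(m-1)$-spaces of $U_i$ that lie in a member of dimension greater than $m$. All regular $(m-1)$-spaces of $U_i$ have the same number of lifts to $U_{i+1}$, and a member of dimension $m$ only produces members of dimension $m$. So Lemma \ref{lem:step} gives $\beta_{i+1}\le\beta_i/q$, and $\beta_r\le q^{-r}$. The $m$-spaces in $\mathcal R_r$ form an independent set. By \eqref{eq:meet}, the proportion of $(m-1)$-spaces of $U_r$ that are not regular is at most $2q^{m-2-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $r=\lfloor n/(3m)\rfloor$, $w=\max\{m,3r\}$ and $u=n-w-rm$. We first check that $u\ge\max\{m,m+r-2\}$. For $r=1$ this follows from $n\ge\max\{3m,7\}$. For $r\ge2$ it follows from $u\ge2rm-w$, since
$$
2rm-m\ge m+r\qquad\text{and}\qquad 2rm-3r=m+r-2+(2r-1)(m-2).
$$
Hence Lemma \ref{lem:iterate} and \eqref{eq:half} give $1/\gamma_q(n-w,m)\le1+6q^{-r}$.

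We now estimate the other two terms in Proposition \ref{prop:round}. Since $mn\le6rm^2\le2w^3$, the square root is $O(q^{-w/3})=O(q^{-r})$. If $w=m$, then $wq^{2m+w-n-1}=mq^{3m-1-n}$. If $w>m$ and $r=1$, then $m=2$ and this quantity is $3q^{6-n}\le3/q$. If $w>m$ and $r\ge2$, then
$$
2m+w-n-1\le3-3r-(3r-2)(m-2),
$$
so this quantity is at most $3rq^{3-3r}\le3q^{-r}$.
\end{proof}

\section{Coloring $J_q(n,m)$ when $n>5m$}\label{sec:five}

Each repetition in Lemma \ref{lem:iterate} uses up $m$ dimensions. The following proposition reaches any prescribed accuracy in dimension $4m$ plus a constant.

\begin{prop}\label{prop:code}
For $1\le d\le m$ there is an integer $n_0$ with $4m+16^d\le n_0\le4m+64^d$ and $\gamma_q(n_0,m)\ge1-6q^{-d}$.
\end{prop}

We will lift almost all $m$-spaces of an $(m+d)$-space $U$ and separate the lifts by linear conditions, in the spirit of the block spreading method of Wilson and Blanchard \cite{Blanchard}. For this we need coordinates on $U/T$ for almost every $(m-1)$-space $T$ at once. Over $\F_q$, a fixed chart fails for a proportion of about $1/q$ of the spaces, but over a large extension field it rarely fails. We therefore use two fields $E$ and $F$ of consecutive degrees, and recover $U/T$ as the quotient of $(U/T)\otimes F$ by $(U/T)\otimes E$.

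Let $e=4^d$, $E=\F_{q^e}$ and $F=\F_{q^{e+1}}$. Let $K/E$ and $L/F$ be field extensions of degrees
$$
k=\lceil m/e\rceil+de\qquad\text{and}\qquad l=\lceil m/(e+1)\rceil+d
$$
respectively, so that $|K|,|L|\ge q^{m+d}$. Linearity, tensor products and exterior powers are over $\F_q$ unless we say otherwise. A form on $U$ with values in a field is extended by scalars whenever we evaluate it on vectors over that field or an extension of it. For a subspace $H\subseteq U$, let $p_H$ be the exterior product of a basis of $H$.

Let $U$ have coordinates $x_1,\dots,x_{m-d},y_1,\dots,y_{2d}$. Let $M$ be the $2d$-space on which all the $x_i$ vanish, and put $\xi=x_1\wedge\dots\wedge x_{m-d}$. For $\omega_1,\dots,\omega_{2d}\in E$, put $z_j=\sum_i\omega_i^{q^j}y_i$ and
$$
\Delta=\xi\wedge z_0\wedge\dots\wedge z_{d-1}=\sum_{|I|=d}\delta_I\,\xi\wedge y_I,\qquad\Omega=\Delta\wedge z_d.
$$
Here $y_I=\bigwedge_{i\in I}y_i$, and $\delta_I$ is the Moore determinant of $(\omega_i)_{i\in I}$.

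\begin{lem}\label{lem:generic}
The $\omega_i$ can be chosen linearly independent, and such that the $\binom{2d}d$ elements $\delta_I$ are also linearly independent.
\end{lem}

\begin{proof}
Choose the $\omega_i$ at random. As polynomials in the $\omega_i$, the $\delta_I$ are non-zero, have degree less than $q^d$, and share no monomial. By the Schwartz--Zippel bound, a given non-trivial $\F_q$-combination of them vanishes with probability less than $q^{d-e}$. So the total probability of failure is at most $q^{\binom{2d}d+d-e}+q^{2d-e}\le q^{-1}+q^{-2}<1$.
\end{proof}

Fix such a choice. By Moore's criterion, the $m+1$ factors of $\Omega$ are linearly independent over $E$. Define an $F$-valued form $\Delta'$ in the same way as $\Delta$, using any $2d$ linearly independent elements of $F$. Let $\mathcal X$ be the $E$-span of the $m$ factors of $\Delta$, and $\mathcal X'$ the $F$-span of the $m$ factors of $\Delta'$. Their common kernels
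$$
N\subseteq M\otimes E\qquad\text{and}\qquad N'\subseteq M\otimes F
$$
have dimension $d$ over $E$ and over $F$, respectively. For $p\in\Lambda^{m-1}U$, define $\Delta_p\in\mathcal X$ and $\Delta_p'\in\mathcal X'$ by
$$
\Delta_p(u)=\Delta(p\wedge u),\qquad\Delta'_p(u)=\Delta'(p\wedge u).
$$
For a form $f$, let $f^{(q)}$ be the form obtained by raising its coefficients to the $q$-th power.

Let $H$ be an $m$-space with $H+M=U$. Then $\dim(H\cap M)=d$, and Moore's criterion shows that $\Delta(p_H)\ne0$ and $\Delta'(p_H)\neq0$. Consequently
\begin{equation}\label{eq:split}
U\otimes E=(H\otimes E)\oplus N,\qquad U\otimes F=(H\otimes F)\oplus N'.
\end{equation}
Given $a\in U\otimes K$ and $a'\in U\otimes L$, call an $m$-space $H\subseteq U$ \emph{good} if $H+M=U$, $\Omega(p_H\wedge a)\ne0$, and
$$
\Delta_p(a)\ne0,\qquad\Delta_p^{(q)}(a)\neq0,\qquad\Delta'_p(a')\ne0
$$
whenever $p=p_T$ for a hyperplane $T$ of $H$.

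By \eqref{eq:meet} in the dual space, $H+M\ne U$ holds for a proportion at most $q^{-d}$ of all $H$. For any other $H$, the remaining conditions ask that $3\binom m1_q+1<3q^m$ non-zero functionals do not vanish at $a$ or at $a'$. (The functional $\Omega(p_H\wedge\cdot)$ is non-zero because its coefficient of $z_d$ is $\Delta(p_H)$.) For random $a$ and $a'$, each condition fails with probability at most $q^{-m-d}$. We may therefore fix $a$ and $a'$ so that a proportion at least $1-4q^{-d}$ of all $H$ is good.

Choose an $F$-linear map $\pi:U\otimes F\to L$ that is injective on $N'$, and an $F$-subspace $B$ with $L=\pi(N')\oplus B$. Let $\Theta$ be the $L$-valued $(m-1)$-form $\Theta(p)=\Delta_p'(a')$, and define the $F$-linear map
$$
\Gamma=(\Delta',\ \Theta\wedge\pi):\ \Lambda^mU\otimes F\longrightarrow F\times L.
$$
We need two properties of $\Gamma$.

\begin{lem}\label{lem:decode}
Let $T$ be a hyperplane of a good space $H$, and let $p=p_T$. If $v\in U\otimes F$ and $\beta\in B$ satisfy $\Gamma(p\wedge v)+(0,\beta\Theta(p))=0$, then $v\in T\otimes F$ and $\beta=0$.
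\end{lem}

\begin{proof}
The first coordinate says that $\Delta'_p(v)=0$. By \eqref{eq:split}, this means that $v=t+v'$ with $t\in T\otimes F$ and $v'\in N'$, and then $p\wedge v=p\wedge v'$. The form $\Theta$ vanishes when one of its arguments lies in $N'$. So the second coordinate reads $\Theta(p)(\pi(v')+\beta)=0$. As $\Theta(p)\ne0$, we get $\beta=0$ and $v'=0$.
\end{proof}

Fix an $\F_q$-linear embedding of $E$ as a hyperplane of $F$. It is not a field embedding, but it gives inclusions $N\subseteq M\otimes E\subseteq M\otimes F$ of $\F_q$-spaces. Fix also a linear bijection $\nu:E^d\to N$.

\begin{lem}\label{lem:xi}
There is a linear map $\Xi:\mathcal X^{de}\to F\times L$ with the following property. If $p\in\Lambda^{m-1}U$, and $b_1,\dots,b_{de}\in E$ satisfy $b_{i+d}=b_i^q$ for all $i\le de-d$, then
$$
\Xi(b_1\Delta_p,\dots,b_{de}\Delta_p)=\Gamma\big(p\wedge\nu(b_1,\dots,b_d)\big).
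$$
\end{lem}

\begin{proof}
Suppose first that $\Delta_p=0$. Since the $\delta_I$ are linearly independent, $(\xi\wedge y_I)(p\wedge u)=0$ for all $I$ and all $u\in U$. Letting $u$ run through the standard basis, we see that $p$ is annihilated by every exterior monomial of degree $m-1$ in the coordinates that omits at most one of the $x_i$.

Every monomial of $\Delta'$ and of $\Theta$ omits at most one $x_i$, and so the same holds for $\Theta\wedge\pi$. This property survives when a vector $v\in M\otimes F$ is inserted as the last argument, because all $x_i$ vanish on $v$. Hence $\Gamma(p\wedge v)=0$ for every such $v$.

It follows that, for arbitrary $p$ and $b\in E^d$, the value $\Gamma(p\wedge\nu(b))$ depends only on $\Delta_p$ and $b$, and does so bilinearly. It is therefore given by a linear function of $\Delta_p\otimes b\in\mathcal X\otimes E^d$. Finally, the linear map
$$
\mathcal X\otimes E\to\mathcal X^e,\qquad f\otimes c\mapsto(cf,\ c^qf,\ \dots,\ c^{q^{e-1}}f)
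$$
is bijective, because it is described by the Moore matrix of a basis of $E$. Inverting it in each of the $d$ components recovers $\Delta_p\otimes(b_1,\dots,b_d)$ linearly from $(b_1\Delta_p,\dots,b_{de}\Delta_p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:code}]
Let $V=U\oplus W$, where $W=E^{k+d}\oplus K\oplus B$. Its dimension is
$$
n_0=m+d+e(k+d)+ek+(e+1)(l-d)=m+2ek+(e+1)l.
$$
Thus $e^2\le n_0-4m\le2de^2+2e+(d+1)(e+1)\le4de^2\le e^3$, as required.

We describe $m$-spaces of $V$ by means of three spaces of linear maps on $U$. The first is $\mathcal X$. The second is the space $\mathcal Y$ of those $K$-combinations of $x_1,\dots,x_{m-d},z_0,\dots,z_d$ that vanish at $a$. The third is the space $\mathcal Z$ of sums of maps $\beta f$, with $\beta\in B$ and $f\in\mathcal X'$.

Let $H$ be good. Since $\Delta(p_H)$, $\Omega(p_H\wedge a)$ and $\Delta'(p_H)$ are non-zero, restriction to $H$ gives bijections
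$$
\mathcal X\to\Hom(H,E),\qquad\mathcal Y\to\Hom(H,K),\qquad\mathcal Z\to\Hom(H,B).
$$
If $T$ is a hyperplane of $H$ and $p=p_T$, then the members of $\mathcal X$, $\mathcal Y$ and $\mathcal Z$ that vanish on $T$ are therefore
\begin{equation}\label{eq:kernels}
b\Delta_p\quad(b\in E),\qquad\kappa g_p\quad(\kappa\in K),\qquad\beta\Delta'_p\quad(\beta\in B),
\end{equation}
where $g_p(u)=\Omega(p\wedge a\wedge u)$. For $g\in\mathcal Y$, let $\lambda_1(g)$ be the coefficient of $z_d$ in $g$, and let $\lambda_2(g)$ be $(-1)^d$ times the coefficient of $z_0$. Expanding the determinant $g_p(u)$ along its last argument gives
\begin{equation}\label{eq:cofactors}
\lambda_1(g_p)=\Delta_p(a),\qquad\lambda_2(g_p)=\Delta_p^{(q)}(a).
\end{equation}

Let $\mathcal S$ be the set of $m$-spaces $S\subseteq V$ whose projection $H$ to $U$ is a good $m$-space. All $m$-spaces of $U$ have the same number of lifts, so by \eqref{eq:meet} we have $|\mathcal S|\ge(1-5q^{-d})\binom{n_0}m_q$. Each $S\in\mathcal S$ is the graph over $H$ of a unique
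$$
(f_1,\dots,f_{k+d},g,h)\in\mathcal X^{k+d}\times\mathcal Y\times\mathcal Z.
$$
A \emph{marking} of $S$ is an element $P=p_H\otimes\zeta$ with $\zeta\in F\setminus E$. Each $S$ has $q^e(q-1)$ markings. Fix a basis $\theta_1,\dots,\theta_k$ of $K$ over $E$, and give the pair $(S,P)$ the label $(c_1,c_2,c_3)\in K\times K\times(F\times L)$, where
\begin{align*}
c_1&=\lambda_1(g)-\sum_{i=1}^k\theta_if_{i+d}(a),\\
c_2&=\lambda_2(g)-\sum_{i=1}^k\theta_if_i^{(q)}(a),\\
c_3&=\Gamma(P)+\Xi(f_1,\dots,f_{de})+(0,h(a')).
\end{align*}

\noindent\textbf{Claim}: If $(S,P)$ and $(\bar S,\bar P)$ have the same label and $\dim(S\cap\bar S)\ge m-1$, then $(S,P)=(\bar S,\bar P)$.

Take an $(m-1)$-space in $S\cap\bar S$. Its projection $T$ is a hyperplane of both $H$ and $\bar H$, and the maps describing $S$ and $\bar S$ agree on $T$. Put $p=p_T$. By \eqref{eq:kernels} we can write
$$
f_i-\bar f_i=b_i\Delta_p,\qquad g-\bar g=\kappa g_p,\qquad h-\bar h=\beta\Delta_p'.
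$$
Compare the two values of $c_1$ and the two values of $c_2$. Using \eqref{eq:cofactors}, and cancelling the non-zero factors $\Delta_p(a)$ and $\Delta_p^{(q)}(a)$, we obtain
\begin{equation}\label{eq:frob}
\sum_{i=1}^k\theta_ib_{i+d}=\kappa=\sum_{i=1}^k\theta_ib_i^q.
\end{equation}
Hence $b_{i+d}=b_i^q$ for $1\le i\le k$, and Lemma \ref{lem:xi} applies.

Write $P=p\wedge(s\otimes\zeta)$ and $\bar P=p\wedge(\bar s\otimes\bar\zeta)$, where $H=T+\langle s\rangle$, $\bar H=T+\langle\bar s\rangle$ and $\zeta,\bar\zeta\in F\setminus E$. Put $b=(b_1,\dots,b_d)$ and
$$
v=s\otimes\zeta-\bar s\otimes\bar\zeta+\nu(b).
$$
Equality of the two values of $c_3$ says that $\Gamma(p\wedge v)+(0,\beta\Theta(p))=0$. By Lemma \ref{lem:decode}, $\beta=0$ and $v\in T\otimes F$.

Let $\phi:F\to\F_q$ be a linear functional with kernel $E$. Applying $1\otimes\phi$ to $v$ kills $\nu(b)$ and gives $\phi(\zeta)s-\phi(\bar\zeta)\bar s\in T$. Both coefficients are non-zero, so $H=\bar H$. It follows that
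$$
\nu(b)\in(H\otimes F)\cap(U\otimes E)=H\otimes E.
$$
Since also $\nu(b)\in N$, \eqref{eq:split} gives $b=0$. By \eqref{eq:frob}, all the $b_i$ and $\kappa$ vanish, so $S=\bar S$. Moreover $P-\bar P=p\wedge v=0$. This proves the claim.

Thus the pairs with a given label have distinct spaces $S$, and these spaces form an independent set. There are $|K|^2|F||L|=q^{n_0-m+e+1}$ labels, so
$$
\alpha(J_q(n_0,m))\ge\frac{|\mathcal S|\,q^e(q-1)}{q^{n_0-m+e+1}}\ge(1-5q^{-d})\binom{n_0}m_q\frac{q-1}{q^{n_0-m+1}}.
$$
Therefore $\gamma_q(n_0,m)\ge(1-5q^{-d})(1-q^{m-n_0-1})\ge1-6q^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Put $t=n-5m$ and $d=\lfloor\frac17\log_2t\rfloor$, so that $128^d\le t<128^{d+1}$. If $d=0$ or $d>m$, then $\lfloor n/(3m)\rfloor\ge d$ and $mq^{3m-1-n}\le q^{-t}\le q^{-d}$, so Theorem \ref{thm:three} suffices.

Otherwise, take $n_0$ from Proposition \ref{prop:code} and apply Proposition \ref{prop:round} with $w=n-n_0$. Since $64^d\le t/2$, we have $m+t/2\le w\le m+t$. By \eqref{eq:half}, $1/\gamma_q(n_0,m)\le1+12q^{-d}$. Next, $mn\le5w^2$ and $w\ge3d$, so the square root is $O(q^{-w/3})=O(q^{-d})$. Finally,
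$$
wq^{2m+w-n-1}\le(m+128^{d+1})\,q^{-2m-16^d}\le q^{7d+7-16^d}\le q^{-d}.\qedhere
$$
\end{proof}

\section{Concluding Remarks}

Theorems \ref{thm:three} and \ref{thm:five} show that the constant $6$ in Corollary \ref{cor} can be replaced by any real number greater than $5$. Some error term is necessary, since by Meszka's theorem the lower bound in \eqref{eq:DT} is not attained by $J_2(n,2)$ for odd $n\ge5$.

It is natural to ask whether Corollary \ref{cor} holds for all $n\ge2m$, and we have not settled this. For fixed $q$ and $3m+\log_qm\le n\le5m$, we determine $\chi(J_q(n,m))$ only up to a constant factor. For $2m\le n<3m$ our theorems give nothing beyond \cite{DT,DPST}.

The threshold $3m$ is inherent in Proposition \ref{prop:round}. Lemma \ref{lem:mrd} requires $w\ge m$. Also, $\gamma_q(n-w,m)$ can be close to $1$ only if $n-w\ge2m$, since otherwise the hyperplanes of an $(m+1)$-space form a clique at least $q$ times as large as the clique of all $m$-spaces through an $(m-1)$-space. The graphs $J_q(2m,m)$ will therefore require a different method.

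\end{document}
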